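\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Windowed exponentials with prescribed densities]
{Frames of multi-windowed exponentials with prescribed densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^d$ be a set of finite measure, bounded or not, and let
$g_1,\dots,g_q\in L^2(\Omega)$. We determine, apart from cases of equality, which densities
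the sets $\Lambda_j$ can have when
$\bigcup_j\{g_j(x)e^{2\pi i\langle\lambda,x\rangle}:\lambda\in\Lambda_j\}$ is a frame for
$L^2(\Omega)$. The answer is a finite system of inequalities of Hall type. For every
$D>|\Omega|$ we also construct a Fourier frame of density $D$ whose lower bound is
arbitrarily close to $(\sqrt D-\sqrt{|\Omega|})^2$ and whose upper bound is of order $D$.
We prove that this lower bound is optimal among uniformly separated frames, and that the
best ratio of frame bounds which can be guaranteed at density $(1+\varepsilon)|\Omega|$ has
order exactly $\varepsilon^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ have Lebesgue measure $|\Omega|>0$, and write
$e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. For a \emph{window} $g\in L^2(\Omega)$
and a countable set $\Lambda\subset\R^d$, put
$\cE(g,\Lambda)=\{ge_\lambda:\lambda\in\Lambda\}$. A system
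$\bigcup_{j=1}^q\cE(g_j,\Lambda_j)$ is a \emph{frame} for $L^2(\Omega)$ with bounds
$A,B>0$ if
\[
A\|f\|^2\le\sum_{j=1}^q\sum_{\lambda\in\Lambda_j}|\ip{f}{g_je_\lambda}|^2\le B\|f\|^2,
\qquad f\in L^2(\Omega),
\]
and a \emph{Bessel sequence} if the upper estimate holds. A frame of the form
$\cE(\Lambda)=\cE(\chi_\Omega,\Lambda)$ is a \emph{Fourier frame}. The Beurling densities
$D^+(\Lambda)$ and $D^-(\Lambda)$ are the upper and lower limits of
$\#(\Lambda\cap Q)/|Q|$ over all axis-parallel cubes $Q$, as the side length tends to
infinity. When they agree, their value is the \emph{uniform density} of $\Lambda$. A set is
\emph{$\delta$-separated} if its points are at distance at least $\delta>0$ from each other.

\medskip

Gabardo and Lai \cite{GL} showed that such frames exist only if $|\Omega|<\infty$. Their
main theorem says that, for bounded $\Omega$, the windows generate a frame with
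\emph{some} frequency sets if and only if $\max_{j\in J}|g_j|$ is bounded above and away
from zero for some $J\subset\{1,\dots,q\}$. They used boundedness only to obtain a Fourier
frame for $L^2(\Omega)$, which they then attached to each window indexed by $J$. Nitzan,
Olevskii and Ulanovskii \cite{NOU2} later constructed Fourier frames on unbounded sets of
finite measure, using the solution of the Kadison--Singer problem \cite{MSS2}, and this
disposes of the boundedness assumption. Bownik \cite{B} obtained nearly tight frames of
large density. Bownik and van Velthoven \cite{BV1,BV2} obtained Fourier frames whose
density is arbitrarily close to the critical value $|\Omega|$ of Landau \cite{La}.

\medskip

Combining these results gives multi-windowed frames in which each window $g_j$, $j\in J$,
has enough frequencies to sample its whole support alone. In this paper we determine how
the windows can share the sampling, and how stable the resulting frames can be.

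\begin{theorem}\label{th1}
Let $|\Omega|<\infty$, let $g_1,\dots,g_q\in L^2(\Omega)\setminus\{0\}$ and let
$D_1,\dots,D_q\in[0,\infty)$. Put $J=\{j:D_j>0\}$ and, for $I\subset J$,
\[
\Omega_I=\{x\in\Omega:\ g_j(x)=0\ \text{for all } j\in J\setminus I\}.
\]

\noindent{\rm(i)} If $\bigcup_j\cE(g_j,\Lambda_j)$ is a frame for $L^2(\Omega)$ and
$D^+(\Lambda_j)=D_j$ for all $j$, then there are $0<m\le M<\infty$ such that
\begin{equation}\label{window}
m\le\max_{j\in J}|g_j|\le M\quad\text{a.e. on }\Omega,
\end{equation}
and
\begin{equation}\label{hall}
\sum_{j\in I}D_j\ge|\Omega_I|\quad\text{for every non-empty } I\subset J.
\end{equation}

\noindent{\rm(ii)} Conversely, suppose that \eqref{window} holds and that the inequalities
\eqref{hall} are strict. Then there are separated sets $\Lambda_j$ of uniform density $D_j$
such that $\bigcup_j\cE(g_j,\Lambda_j)$ is a frame for $L^2(\Omega)$.
\end{theorem}

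Strictness cannot be omitted in (ii), even for $q=1$: Enstad and van Velthoven \cite{EV}
showed that the set constructed in \cite{KNO} has no Fourier frame of critical density.
Condition \eqref{window} is that of \cite{GL}. Necessary conditions of the type
\eqref{hall} were found for multi-channel sampling by Venkataramani and Bresler \cite{VB};
see also \cite{F}. The new part is (ii). Splitting $\Omega$ among the windows and applying
\cite{BV2} to each piece does not prove it, because a window also sees the part of $f$
outside its own piece. Our proof gives an explicit lower frame bound (Theorem \ref{th4}).

\medskip

The method also improves what is known for a single window.

\begin{theorem}\label{th2}
Let $|\Omega|<D<\infty$ and $0<\theta<1$. There is a set $\Lambda$ of uniform density $D$
such that, for all $f\in L^2(\Omega)$,
\[
(1-\theta)\big(\sqrt D-\sqrt{|\Omega|}\big)^2\,\|f\|^2
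\le\sum_{\lambda\in\Lambda}|\ip f{e_\lambda}|^2\le\frac{10^4}{\theta^2}\,D\,\|f\|^2 .
\]
Moreover, $\Lambda$ is $c_d(\theta^2/D)^{1/d}$-separated, where $c_d>0$ depends only on $d$.
\end{theorem}

Take $D=(1+\varepsilon)|\Omega|$ with $0<\varepsilon\le1$. For compact $\Omega\subset\R$, a
lower bound $A(\varepsilon)|\Omega|$ was obtained in \cite{NOU1}. The two-sided theorem of
\cite{BV1} gives bounds of orders $\varepsilon^2|\Omega|$ and $\varepsilon^{-4}|\Omega|$,
so that $B/A=O(\varepsilon^{-6})$. Bounds of the form $A(\varepsilon)|\Omega|$ and
$B(\varepsilon)|\Omega|$ were extended to sets of finite measure in \cite{BV2}.
Theorem \ref{th2} gives $B/A=O(\varepsilon^{-2})$ for every set of finite measure. Both
this exponent and the constant in the lower bound are best possible.

\begin{theorem}\label{th3}
Let $D\ge1$, $a>(\sqrt D-1)^2$ and $\delta>0$. There is a finite union of boxes
$\Omega\subset\R^d$ with $|\Omega|=1$ and the following property. If $\cE(\Lambda)$ is a
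frame for $L^2(\Omega)$ with bounds $A,B$, and $D^-(\Lambda)\le D$, then

\smallskip
\noindent{\rm(i)} $A/B\le a$;

\smallskip
\noindent{\rm(ii)} $A\le a$, provided that $\Lambda$ is $\delta$-separated.
\end{theorem}

By (i), for each $\varepsilon>0$ there is a set of measure one on which all Fourier frames
of density $1+\varepsilon$ have $B/A\ge4\varepsilon^{-2}$. By (ii) and Theorem \ref{th2},
$(\sqrt D-1)^2$ is exactly the supremum of the lower bounds that can be achieved at density
$D>1$ on all sets of measure one, with a separation constant independent of the set.
Earlier obstructions \cite{FMS,KNO,EV,Wan,OC} concern bases or frames at the critical
density itself.

\medskip

The main tool for existence is a selection theorem (Theorem \ref{select}). It chooses a
prescribed number of distinct vectors from each of infinitely many blocks while keeping an
operator lower bound. We apply it once, to a nearly tight frame, with one block for each
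window and each large cube. The upper bound and the separation are then inherited from that
frame.

\medskip

Section 2 contains an averaging formula and the nearly tight frames. The selection theorem
is proved in Section 3, Theorems \ref{th1} and \ref{th2} in Section 4, and
Theorem \ref{th3} in Section 5. Section 6 gives applications to translates and to
absolutely continuous measures.

\section{Preliminaries}

The \emph{frame operator} of a Bessel sequence $\{v_k\}$ is
$S=\sum_k\ip{\cdot}{v_k}v_k$. Scalars and bounded functions are identified with the
corresponding multiplication operators. If $W$ is positive and invertible, then
\begin{equation}\label{var}
\ip{W^{-1}v}{v}=\sup_f\big(2\operatorname{Re}\ip vf-\ip{Wf}f\big).
\end{equation}
In particular, $\ip{W^{-1}v_k}{v_k}\le1$ whenever $W\ge S$.

\medskip

Let $U\subset\R^d$ have finite positive measure. For $g=\chi_U$ and $T=S^{-1}$, the next
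lemma is the identity underlying the density theorems of \cite{NO,BV2}. We use the same
exchange of a sum and an integral.

\begin{Lem}\label{average}
Let $\cE(g,\Lambda)$ be a Bessel sequence in $L^2(U)$ with frame operator $S$, and let $T$
be a bounded operator on $L^2(U)$. Then
\[
\sum_{\lambda\in\Lambda\cap Q}\ip{Tge_\lambda}{ge_\lambda}
=\int_Q\ip{TSe_y}{e_y}\,dy+o(|Q|)
\]
as the side of the cube $Q$ tends to infinity, uniformly in its position.
\end{Lem}

\begin{proof}
We may assume $g\ne0$. The Fourier transform of $|g|^2$ is bounded away from zero near the
origin. Testing the Bessel inequality on the functions $ge_y$ therefore shows that unit
cubes contain boundedly many points of $\Lambda$.

Put $k(y,\lambda)=\ip{Tge_\lambda}{e_y}\ip{e_y}{ge_\lambda}$. By Plancherel's theorem and
the definition of $S$,
\[
\int_{\R^d}k(y,\lambda)\,dy=\ip{Tge_\lambda}{ge_\lambda},\qquad
\sum_{\lambda\in\Lambda}k(y,\lambda)=\ip{TSe_y}{e_y}.
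\]
The error in the lemma is thus at most $\int_Z|k|$. Here $Z\subset\R^d\times\Lambda$ is the
set of pairs with exactly one member in $Q$, and $\Lambda$ carries counting measure.
Plancherel's theorem and the Bessel inequality give
\[
\int_Z|\ip{Tge_\lambda}{e_y}|^2
\le\|T\|^2\big(\|g\|^2\,\#(\Lambda\cap Q)+\|S\|\,|U|\,|Q|\big)=O(|Q|).
\]
By dominated convergence,
\[
\int_Z|\ip{e_y}{ge_\lambda}|^2
=\int_{\R^d}|\widehat g(z)|^2\,\#\big(\Lambda\cap(Q\triangle(Q-z))\big)\,dz=o(|Q|)
\]
uniformly, since the cardinality is $O\big(|Q|\min\{1,(1+|z|)|Q|^{-1/d}\}\big)$. The
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Given cubes $Q_n$ whose sides tend to infinity, define
\[
\tau(T)=\Lim_n\frac1{|Q_n|}\int_{Q_n}\ip{Te_y}{e_y}\,dy,
\]
where $\Lim$ is the limit along a free ultrafilter. This is a positive linear functional on
the bounded operators on $L^2(U)$, and $\tau(\varphi)=\int_U\varphi$ for
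$\varphi\in L^\infty(U)$. In the setting of Lemma \ref{average},
\begin{equation}\label{tauS}
\tau(TS)=\Lim_n\frac1{|Q_n|}\sum_{\lambda\in\Lambda\cap Q_n}\ip{Tge_\lambda}{ge_\lambda}.
\end{equation}

\begin{Lem}\label{trace}
The operators $X$ such that $\tau(XT)=\tau(TX)$ for all bounded $T$ form a unital
$C^*$-algebra $\cA$. It contains $L^\infty(U)$ and the frame operator of every Bessel
sequence $\cE(g,\Lambda)$.
\end{Lem}

\begin{proof}
The first statement follows because $\tau$ is bounded and
$\tau(T^*)=\overline{\tau(T)}$. Applying \eqref{tauS} to $T^*$ and conjugating gives
$\tau(ST)=\tau(TS)$. The substitution $y\mapsto y+h$ shows that $e_h\in\cA$. Finally,
trigonometric polynomials are dense in $L^2(U)$, and both $|\tau(\varphi T)|$ and
$|\tau(T\varphi)|$ are at most $\|T\|\,|U|^{1/2}\|\varphi\|_{L^2(U)}$. Hence
$L^\infty(U)\subset\cA$.
\end{proof}

We next recall a selector theorem of Bownik \cite[Theorem 1.5]{B}, rescaled and specialized
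to rank one operators. \emph{Suppose that a sequence of vectors has frame operator $S\le B$
and squared norms at most $v$, and that it is partitioned into pairs. Then one vector can be
kept from each pair so that the new frame operator $S'$ satisfies}
\begin{equation}\label{halve}
\|S'-S/2\|\le2\sqrt{vB}+v .
\end{equation}
Singletons are allowed as well, since they can be paired with zero vectors. The following
consequence is essentially \cite[Theorem 1.7]{B}. We include the argument, which follows
\cite{NOU2,B}, because we need it in $\R^d$ with a prescribed $K$.

\begin{Prop}\label{tight}
Let $|\Omega|<\infty$, $0<\eta<1$ and $K\ge441\,\eta^{-2}|\Omega|$. There is a
$c_d'K^{-1/d}$-separated set $\Gamma$, with $c'_d>0$ depending only on $d$, such that the
frame operator of $\cE(\Gamma)$ on $L^2(\Omega)$ satisfies
\[
(1-\eta)K\le S_\Gamma\le(1+\eta)K .
\]
\end{Prop}

\begin{proof}
After a dilation we have $K=1$ and $v:=|\Omega|\le(\eta/21)^2$. Let $r=2\cdot3^d$.

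Suppose first that $\Omega$ is bounded. For large $k>r$, the frame operator of
$\cE(2^{-k}\Z^d)$ is $2^{kd}$. We apply \eqref{halve} $kd$ times, and denote by $S_n$ the
frame operator when $n$ steps remain. If $S_n\le2^{n+1}$, then
\[
\|2^{-(n-1)}S_{n-1}-2^{-n}S_n\|\le2^{1-n}\cdot3\sqrt{2^{n+1}v}=6\sqrt{2v}\;2^{-n/2}.
\]
The sum of these numbers over $n\ge1$ is less than $21\sqrt v\le\eta$. By induction,
$\|2^{-n}S_n-1\|\le\eta$ for all $n\ge0$, whichever pairings are used.

In the first $(k-r)d$ steps we pair the points of adjacent dyadic boxes, running cyclically
through the coordinate directions. This leaves one point in each dyadic cube of side
$2^{-r}$. Join two of these points if their distance is less than $2^{-r}$. The resulting
graph has degree less than $3^d$, so its edges split into $r$ matchings. In each of the
next $r$ steps we use a pairing which contains the surviving edges of one of these
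matchings. Any remaining pairings are arbitrary. The final set is $2^{-r}$-separated.

For general $\Omega$, let $\Gamma_n$ be the set obtained for $\Omega\cap[-n,n]^d$. A
subsequence converges locally to a $2^{-r}$-separated set $\Gamma$. If $f\in L^2(\Omega)$
has bounded support, then $\widehat f=\widehat f*\psi$ for a Schwartz function $\psi$, so
$\sum_{m\in\Z^d}\sup_{m+[0,1]^d}|\widehat f|^2<\infty$. Hence
$\sum_{\Gamma_n}|\widehat f|^2\to\sum_\Gamma|\widehat f|^2$ along the subsequence. The
frame inequalities hold for these $f$, and therefore for all $f$.
\end{proof}

\section{Selection of vectors from blocks}

\begin{theorem}\label{select}
Let $\{v_k\}_{k\in V}$ be a Bessel sequence in a separable Hilbert space, and let $W$ be a
bounded, positive, invertible operator. Suppose that $V$ is partitioned into finitely or
countably many finite blocks $V_j$, with frame operators $S_j$. Let $0<z_j<1$, and let
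$N_j$ be integers such that
\begin{equation}\label{budget}
1+z_j\sum_{k\in V_j}\big(1+\ip{W^{-1}v_k}{v_k}\big)<N_j\le\#V_j .
\end{equation}
Then there is $I\subset V$ with $\#(I\cap V_j)=N_j$ for all $j$ and
\[
\sum_{k\in I}\ip{\cdot}{v_k}v_k\ \ge\ \sum_jz_jS_j-W .
\]
\end{theorem}

Related estimates for a single block in finite dimensions appear in \cite{BSS,XX,LZ,LWZ},
and restricted invertibility with prescribed block sizes is studied in \cite{CL}. We use the
interlacing and multivariate barrier methods of Marcus, Spielman and Srivastava
\cite{MSS1,MSS2}, with sampling without replacement as in \cite{AO,XX}. The additional
ingredient is Lemma \ref{barrier}. It shows that the barriers of all the other blocks can
be preserved at the cost of one vector per block.

\medskip

A real polynomial $p$ is \emph{stable} if it has no zero whose coordinates all lie in the
open upper half-plane. A real point $a$ is \emph{above the roots} of $p$ if $p(a+t)>0$ for
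all vectors $t$ with non-negative coordinates. Write $\Phi_i^p=\partial_ip/p$, and let
$\mathbf u_i$ be the coordinate vectors. We use three standard facts.

\begin{itemize}
\item[(S1)] Differentiating a stable polynomial in a direction with non-negative
coordinates, identifying variables, or giving a variable a real value produces a stable
polynomial or zero (see \cite[Section 2]{Wag}).
\item[(S2)] Above the roots of a stable polynomial $p$, each $\Phi_i^p$ is non-increasing
and convex in each variable \cite[Lemma 5.7]{MSS2}.
\item[(S3)] Let $f_1,\dots,f_r$ be real polynomials in one variable, of the same degree and
with positive leading coefficients, all of whose convex combinations are real-rooted. Then
the largest root of some $f_i$ is at most that of $f_1+\dots+f_r$ \cite[Section 4]{MSS1}.
\end{itemize}

\begin{Lem}\label{barrier}
Let $a$ be above the roots of a stable polynomial $p$. Let $N\ge1$ and $\delta>0$, and
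suppose that $\partial_j^Np\not\equiv0$ and $\delta\,\Phi_j^p(a)<1$. Then
$b=a-(N-1)\delta\mathbf u_j$ is above the roots of $\partial_j^Np$, and
\[
\Phi_i^{\partial_j^Np}(b)\le\Phi_i^p(a)\quad\text{for all } i.
\]
\end{Lem}

\begin{proof}
Let $y$ be above the roots of $p$. On the line through $y$ in direction $\mathbf u_j$, the
polynomial $p$ has only real roots $\rho_\nu<y_j$, and
\begin{equation}\label{roots}
\Phi_j^p(y)=\sum_\nu\frac1{y_j-\rho_\nu}\ge0 .
\end{equation}
If this vanished, then by (S2) $\partial_jp$ would vanish on an orthant, hence identically.
So $\Phi_j^p>0$ above the roots of $p$. Consequently $y$ is also above the roots of
$\partial_jp=p\,\Phi_j^p$, and
\begin{equation}\label{newbarrier}
\Phi_i^{\partial_jp}(y)=\Phi_i^p(y)+\frac{\partial_j\Phi_i^p(y)}{\Phi_j^p(y)} .
\end{equation}
Assume now that $\delta\Phi_j^p(y)<1$. We make two observations.

First, \eqref{newbarrier} and (S2) give, for every $i$,
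\begin{equation}\label{obs1}
\Phi_i^{\partial_jp}(y)\le\Phi_i^p(y)+\delta\,\partial_j\Phi_i^p(y)
\le\Phi_i^p(y+\delta\mathbf u_j).
\end{equation}

Second, the point $y'=y-\delta\mathbf u_j$ is above the roots of $\partial_jp$, and
\begin{equation}\label{obs2}
\delta\,\Phi_j^{\partial_jp}(y')<1 .
\end{equation}
Indeed, $\delta\Phi_j^p(y+t)<1$ for all $t\ge0$. By \eqref{roots}, the roots on the line
through $y+t$ lie more than $\delta$ below that point. Thus $y'$ is above the roots of $p$,
and hence of $\partial_jp$. On the line through $y$, above the roots, the function
$\psi=1/\Phi_j^p$ is a multiple of a harmonic mean of positive affine functions, so it is
concave. Therefore $\delta<\psi(y)\le\psi(y')+\delta\,\partial_j\psi(y')$. This is
\eqref{obs2}, because $\Phi_j^{\partial_jp}=(1-\partial_j\psi)/\psi$ by \eqref{newbarrier}.

Put $p_k=\partial_j^kp$ and $a_k=a-k\delta\mathbf u_j$. By the second observation and
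induction, $a_k$ is above the roots of $p_k$ and $\delta\Phi_j^{p_k}(a_k)<1$ for
$0\le k<N$. In particular, $b=a_{N-1}$ is above the roots of $p_{N-1}$, and so of $p_N$. By
\eqref{obs1}, we have $\Phi_i^{p_{k+1}}(a_k)\le\Phi_i^{p_k}(a_{k-1})$ for $0\le k<N$. Hence
$\Phi_i^{p_N}(b)\le\Phi_i^p(a_{-1})\le\Phi_i^p(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{select}]
Suppose first that the dimension and the set $V$ are finite. Put $C=W-\sum_jz_jS_j$ and
\[
F(x,y)=\Big(\prod_{k\in V}y_k\Big)
\det\Big(x+C+\sum_{k\in V}\big(1-y_k^{-1}\big)v_kv_k^*\Big).
\]
Since $v_kv_k^*$ has rank at most one, $F$ is a real polynomial which is affine in each
$y_k$. It is stable, because the matrix has positive definite imaginary part when all
variables lie in the upper half-plane. If $\phi$ is affine, then $y\phi(1-1/y)$ has
derivative $\phi(1)$ and takes the value $\phi(0)$ at $y=1$. Hence, for $I\subset V$ and
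$\mathbf 1=(1,\dots,1)$,
\begin{equation}\label{leaves}
\Big(\prod_{k\in I}\partial_{y_k}\Big)F(x,\mathbf 1)
=\det\Big(x+C+\sum_{k\in I}v_kv_k^*\Big)=:f_I(x).
\end{equation}
Let $G(x,s)$ be the stable polynomial obtained by putting $y_k=s_j$ for $k\in V_j$, and let
\begin{equation}\label{expected}
f(x)=\Big(\prod_j\partial_{s_j}^{N_j}\Big)G(x,\mathbf 1)
=\prod_j\Big(\sum_{k\in V_j}\partial_{y_k}\Big)^{N_j}F(x,\mathbf 1).
\end{equation}
This is a positive multiple of the sum of the monic polynomials $f_I$ over all $I$ with the
prescribed block sizes. In particular, $f\not\equiv0$.

Let $s_j^0=(1-z_j)^{-1}$. At $(0,s^0)$ the matrix in the definition of $G$ equals $W$, and
it increases with each variable. So this point is above the roots of $G$. Note that
$N_j\ge2$, and put $\delta_j=(s_j^0-1)/(N_j-1)$. By \eqref{budget},
\begin{align*}
\delta_j\,\Phi^G_{s_j}(0,s^0)
&=\delta_j\Big(\frac{\#V_j}{s_j^0}+\frac{\tr(W^{-1}S_j)}{(s_j^0)^2}\Big)\\
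&=\frac{z_j\,\#V_j+z_j(1-z_j)\tr(W^{-1}S_j)}{N_j-1}<1 .
\end{align*}
Apply Lemma \ref{barrier} to the variables $s_j$ one after another. The $j$th application
moves $s_j$ from $s_j^0$ to $1$ and increases no barrier, so the hypothesis remains valid
for the later variables. We conclude that $f(x)>0$ for all $x\ge0$.

Any product of derivatives in non-negative directions of the $y$ variables, applied to $F$
at $y=\mathbf 1$, gives a non-negative combination of the $f_I$. By (S1), it is real-rooted
or zero. It also depends linearly on each direction. By (S3), we can therefore replace one
factor $\sum_{k\in V_j}\partial_{y_k}$ in \eqref{expected} by a single $\partial_{y_k}$,
$k\in V_j$, so that the result is non-zero and its largest root does not increase. Do this
for each factor in turn. The chosen indices are distinct, since $\partial_{y_k}^2F=0$. They
form a set $I$ with the prescribed block sizes for which all roots of $f_I$ are negative.
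By \eqref{leaves}, $C+\sum_{k\in I}v_kv_k^*$ is positive definite.

\smallskip

In general, take increasing finite-dimensional subspaces $H_n$ with dense union. Project
the vectors onto $H_n$ and compress $W$ to $H_n$. By \eqref{var}, this does not increase
the left side of \eqref{budget}. The finite case, applied to the first $n$ blocks, gives
sets $I_n$ with
\[
\sum_{k\in I_n}|\ip h{v_k}|^2\ge\sum_{j\le n}z_j\ip{S_jh}h-\ip{Wh}h,\qquad h\in H_n .
\]
Along a subsequence, each $I_n\cap V_j$ is eventually constant, and this defines $I$. Since
$\sum_{k\in V}|\ip h{v_k}|^2<\infty$, dominated convergence gives the required inequality
on $\bigcup_nH_n$. It extends to the whole space by continuity.
\end{proof}

\section{Windowed exponentials}

We begin with the necessary conditions.

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Let $S$ be the frame operator and let $A,B$ be frame bounds. Take $U=\Omega$ and put
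$d_j=\Lim_n\#(\Lambda_j\cap Q_n)/|Q_n|\le D_j$. For measurable $E\subset\Omega$,
Lemma \ref{trace} and \eqref{tauS} give
\[
\tau(\chi_ES\chi_E)=\tau(\chi_ES)=\int_E\sum_jd_j|g_j|^2 .
\]
The left side lies between $A|E|$ and $B|E|$, so $A\le\sum_jd_j|g_j|^2\le B$ a.e. Thus
$\sum_{j\in J}D_j|g_j|^2\ge A$. For any one index $j$ we may choose the cubes so that
$d_j=D_j$, and then $D_j|g_j|^2\le B$. This proves \eqref{window}.

Now suppose $|\Omega_I|>0$ and take $U=\Omega_I$. The restricted system is a frame for
$L^2(U)$; call its frame operator $S'$. The windows indexed by $J\setminus I$ vanish on
$U$, and $d_j=0$ for $j\notin J$. Use \eqref{tauS} for each window with $T=(S')^{-1}$. Each
summand is at most one by \eqref{var}, so
\[
|\Omega_I|=\tau\big((S')^{-1}S'\big)\le\sum_{j\in I}d_j\le\sum_{j\in I}D_j .\qedhere
\]
\end{proof}

The two constructions below use the same blocks. Given $D_1,\dots,D_q>0$ and
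$0<\eta\le1/4$, let
\[
K=441\,\eta^{-2}\max\{|\Omega|,D_1,\dots,D_q\},
\]
and take $\Gamma$ from Proposition \ref{tight}. Partition $\R^d$ into the cubes
$Q=\ell\,(n+[0,1)^d)$, $n=(n_1,\dots,n_d)\in\Z^d$, and put
\[
M_Q=\#(\Gamma\cap Q),\qquad
N_{j,Q}=\lfloor(n_1+1)D_j\ell^d\rfloor-\lfloor n_1D_j\ell^d\rfloor .
\]
The numbers $N_{j,Q}$ telescope along rows of cubes. Hence a set with $N_{j,Q}$ points in
each $Q$ has uniform density $D_j$. Lemma \ref{average} with $T=1$ shows that
$|M_Q-K\ell^d|\le2\eta K\ell^d$ for all $Q$ when $\ell$ is large. Thus, for large $\ell$,
\begin{equation}\label{counts}
D_j\ell^d-1<N_{j,Q}\le M_Q\le(1+2\eta)K\ell^d .
\end{equation}

\begin{theorem}\label{th4}
Let $|\Omega|<\infty$, $g_1,\dots,g_q\in L^\infty(\Omega)$ and $D_1,\dots,D_q>0$. Let $w$
be a positive function with $w,1/w\in L^\infty(\Omega)$, and suppose that
\begin{equation}\label{Astar}
0<A<\essinf_{x\in\Omega}
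\Big(\sum_{j=1}^q\frac{D_j|g_j(x)|^2}{1+\int_\Omega|g_j|^2/w}-w(x)\Big).
\end{equation}
Then there are separated sets $\Lambda_j$ of uniform density $D_j$ such that
$\bigcup_j\cE(g_j,\Lambda_j)$ is a frame for $L^2(\Omega)$ with lower bound $A$.
\end{theorem}

\begin{proof}
Put $r_j=\int_\Omega|g_j|^2/w$. The system $\bigcup_j\cE(g_j,\Gamma)$ is Bessel, since the
windows are bounded. We apply Theorem \ref{select} with $W=w$ to the blocks
$\{g_je_\gamma:\gamma\in\Gamma\cap Q\}$. The block indexed by $(j,Q)$ is given the integer
$N_{j,Q}$ and the weight
\[
z_j=\frac{D_j}{(1+3\eta)(1+r_j)K}.
\]
Since $\ip{W^{-1}g_je_\gamma}{g_je_\gamma}=r_j$, the left side of \eqref{budget} is
\[
1+z_j(1+r_j)M_Q\le1+\frac{1+2\eta}{1+3\eta}\,D_j\ell^d .
\]
By \eqref{counts}, condition \eqref{budget} holds for large $\ell$. We obtain sets
$\Lambda_j\subset\Gamma$ of uniform density $D_j$ for which the frame operator is at least
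\[
\sum_jz_j\,g_jS_\Gamma\overline{g_j}-w\ \ge\
\frac{1-\eta}{1+3\eta}\sum_j\frac{D_j|g_j|^2}{1+r_j}-w .
\]
This is at least $A$ if $\eta$ was chosen small enough.
\end{proof}

To use this theorem we have to find $w$. We do so by a convex minimization of the kind
familiar from matrix scaling.

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Taking $\Lambda_j=\emptyset$ for $j\notin J$, we may assume that $J=\{1,\dots,q\}$. The
sets
\[
\Omega_I'=\{x\in\Omega:|g_j(x)|<m'\text{ for all }j\notin I\}
\]
decrease to $\Omega_I$ as $m'\downarrow0$. Since $|\Omega|<\infty$, we can fix
$0<m'\le m$, numbers $0<D_j'<D_j$ and $c>0$ such that
$\sum_{j\in I}D_j'-|\Omega_I'|\ge c$ for all non-empty $I$. Note that
$|\Omega'_\emptyset|=0$. For $s\in[0,\infty)^q$, put
\[
\Psi(s)=\int_\Omega\log\Big(\sum_je^{-s_j}|g_j|^2\Big)\,dx+\sum_jD_j's_j .
\]
By \eqref{window}, this function is finite and smooth.

Let $\mu(x)=\min\{s_j:|g_j(x)|\ge m'\}$ and $I(t)=\{j:s_j>t\}$. The integrand is at least
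$2\log m'-\mu(x)$, and $\mu(x)>t$ exactly when $x\in\Omega'_{I(t)}$. Therefore
\[
\Psi(s)-2|\Omega|\log m'
\ge\int_0^\infty\Big(\sum_{j\in I(t)}D_j'-|\Omega'_{I(t)}|\Big)dt\ge c\max_js_j .
\]
So $\Psi$ attains its minimum on $[0,\infty)^q$ at some point $s$. Put
\[
\alpha_j=e^{-s_j},\qquad G=\sum_j\alpha_j|g_j|^2,\qquad
\beta_j=\int_\Omega\frac{|g_j|^2}G .
\]
The inequalities $\partial_j\Psi(s)\ge0$ say that $\alpha_j\beta_j\le D_j'<D_j$. For
$w=\varepsilon G$, the function in \eqref{Astar} equals
\[
\varepsilon\sum_j\Big(\frac{D_j}{\varepsilon+\beta_j}-\alpha_j\Big)|g_j|^2 .
\]
All the coefficients are positive when $\varepsilon>0$ is small. By \eqref{window}, the
essential infimum is then positive, and Theorem \ref{th4} applies.
\end{proof}

For Fourier frames we take $W$ proportional to $S_\Gamma$. The loss caused by $\eta$ is
then only relative, so $\eta$ need not decrease as $D$ approaches $|\Omega|$.

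\begin{proof}[Proof of Theorem \ref{th2}]
Use the blocks above with $q=1$, $g_1=\chi_\Omega$, $D_1=D$ and $\eta=\theta/4$, so that
$K=7056\,\theta^{-2}D$. Put
\[
\kappa=\sqrt{|\Omega|/D},\qquad z=\frac{(1-\kappa)D}{(1+3\eta)K},\qquad
W=\kappa zS_\Gamma .
\]
By Lemma \ref{average} with $T=S_\Gamma^{-1}$,
\[
z\sum_{\gamma\in\Gamma\cap Q}\ip{W^{-1}e_\gamma}{e_\gamma}
=\kappa^{-1}|\Omega|\ell^d+o(\ell^d)=\kappa D\ell^d+o(\ell^d),
\]
uniformly in $Q$. With the weight $z$ on every block, the left side of \eqref{budget} is
thus at most
\[
\Big(\frac{1+2\eta}{1+3\eta}(1-\kappa)+\kappa\Big)D\ell^d+o(\ell^d).
\]
This is less than $N_{1,Q}$ for large $\ell$. Theorem \ref{select} gives
$\Lambda\subset\Gamma$ of uniform density $D$ whose frame operator is at least
\[
(1-\kappa)zS_\Gamma\ge\frac{1-\eta}{1+3\eta}(1-\kappa)^2D
\ge(1-\theta)\big(\sqrt D-\sqrt{|\Omega|}\big)^2 .
\]
Since $\Lambda\subset\Gamma$, it has the stated separation and the upper bound
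$(1+\eta)K\le10^4\theta^{-2}D$.
\end{proof}

\begin{Example}
On $[0,1]$, the windows $x^\alpha$ and $(1-x)^\alpha$, $\alpha>0$, are used in \cite{GL}
with $\Lambda_1=\Lambda_2=\Z$. By Theorem \ref{th1}, any densities $D_1,D_2>0$ with
$D_1+D_2>1$ can be used, although neither window alone generates a frame.

On $[0,3]$, take $g_1=\chi_{[0,2]}$ and $g_2=\chi_{[1,3]}$. Then $D_1\ge1$, $D_2\ge1$ and
$D_1+D_2\ge3$ are necessary, and the strict inequalities are sufficient. For instance,
$D_1=D_2=1.6$ is possible, although each window has a support of measure $2$.
\end{Example}

\section{Optimality of the frame bounds}

The bounds of a Fourier frame do not change when the underlying set is translated. This
invariance is also the starting point of \cite{KNO}. We will construct one set which
contains a translate of every outcome of a certain random set. The next lemma estimates the
density needed to sample all these outcomes. Its proof adapts the Schur complement
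derivation of the Marchenko--Pastur law, using convexity where that derivation uses
concentration.

\medskip

Let $U$ have finite measure $V>0$, and let $k,L\ge2$ be integers. For $l=1,\dots,L$, let
$E_l(0),\dots,E_l(k-1)$ be a partition of $U$ into sets of measure $V/k$. Put
\[
\Omega(t)=\bigcup_{l=1}^LE_l(t_l),\qquad t\in\{0,\dots,k-1\}^L .
\]

\begin{Lem}\label{edge}
Let $\cE(\Lambda)$ be a Bessel sequence in $L^2(U)$ with frame operator $S\ne0$, and let
$w,\gamma>0$. Suppose that, for every $t$, it is a frame for $L^2(\Omega(t))$ with lower
bound $(w+2\gamma)\|S\|$. Then, with $b=1-(1-1/k)^{L-1}$,
\begin{equation}\label{edgeineq}
\frac{D^-(\Lambda)}V\ge w+(1-2w)b+2(1-b)\sqrt{\frac{w(1-w)L}k}-\frac1{\gamma^3k}.
\end{equation}
\end{Lem}

\begin{proof}
Note that $w+2\gamma\le1$. Define $\tau$ using cubes for which
$\#(\Lambda\cap Q_n)/|Q_n|\to D^-(\Lambda)$. For $s>0$, put $P=S(S+s)^{-1}$. By
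\eqref{tauS} and \eqref{var}, $\tau(P)\le D^-(\Lambda)$. The functional
$\phi\mapsto\tau(\phi(S))$ is given by a finite measure on $[0,\|S\|]$, so dominated
convergence shows that
\[
\varepsilon_s:=\tau(P-P^2)=\tau\big(sS(S+s)^{-2}\big)\longrightarrow0\qquad(s\to0).
\]
Let $X=P-w$ and $p=\chi_{\Omega(t)}$. Then $\|X\|\le1$. Since $P\ge S/(\|S\|+s)$, we have
$pXp\ge\gamma p$ for all $t$, provided that $s$ is small.

Let $p_l$ be the indicator of $\bigcup_{m\ne l}E_m(t_m)$, and put
\[
\pi_l=p-p_l=\chi_{E_l(t_l)}(1-p_l).
\]
The projections $\pi_1,\dots,\pi_L$ are mutually orthogonal. Let $R=p\,(pXp+1-p)^{-1}$ be
the inverse of $pXp$ on the range of $p$, and define $R_l$ in the same way from $p_l$. Then
$0\le R,R_l\le\gamma^{-1}$. Put
\[
T_l=X-XR_lX .
\]
All these operators belong to the algebra $\cA$ of Lemma \ref{trace}. Moreover,
$p_lT_l=0$, and $T_l$ does not depend on $t_l$.

By the formula for the inverse of a $2\times2$ block operator, $\pi_lR\pi_l$ and
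$\pi_lT_l\pi_l$ are positive and inverse to each other on the range of $\pi_l$, and
\[
R-R_l=(1-R_lX)\,\pi_lR\pi_l\,(1-XR_l).
\]
Since $\|1-R_lX\|\le2/\gamma$ and $\tau(\pi_l)\le V/k$, we obtain
\begin{equation}\label{Rdiff}
\tau(R)-\tau(R_l)\le\frac{4V}{\gamma^3k}.
\end{equation}
The inequality $x+c^2/x\ge2c$ also gives, for every $c>0$,
\begin{equation}\label{amgm}
2c\,\tau(\pi_l)\le\tau(\pi_lT_l\pi_l)+c^2\tau(\pi_lR\pi_l).
\end{equation}

Next, $X^2=(1-2w)X+w(1-w)-(P-P^2)$ and $\tau(R_lX)=\tau(R_lXp_l)=\tau(p_l)$. Hence
\begin{align*}
\tau(T_l)&=\tau(X)-\tau(R_lX^2)\\
&\le D^-(\Lambda)-wV-(1-2w)\tau(p_l)-w(1-w)\tau(R_l)+\varepsilon_s/\gamma .
\end{align*}
Let $\mathbb E$ denote the average over $t$, and put $r=\mathbb E\,\tau(R)$. We have
$\mathbb E\,\tau(p_l)=bV$ and $\mathbb E\,\tau(\pi_l)=(1-b)V/k$. Since
$\tau(\pi_lT_l\pi_l)=\tau(\chi_{E_l(t_l)}T_l)$, averaging first over $t_l$ gives
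\[
\mathbb E\,\tau(\pi_lT_l\pi_l)=\frac1k\,\mathbb E\,\tau(T_l).
\]
Finally, $\sum_l\tau(\pi_lR\pi_l)\le\tau(R)$. Now average \eqref{amgm} over $t$ and sum
over $l$. Using \eqref{Rdiff} and $w(1-w)\le1/4$, we get
\begin{multline*}
2c\,\frac Lk(1-b)V\le\frac Lk\Big(D^-(\Lambda)-wV-(1-2w)bV
+\frac V{\gamma^3k}+\frac{\varepsilon_s}\gamma\Big)\\
+\Big(c^2-\frac Lk\,w(1-w)\Big)r .
\end{multline*}
The choice $c^2=w(1-w)L/k$ removes $r$. Letting $s\to0$ gives \eqref{edgeineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Since $(\sqrt a+1)^2>D$, we can choose $0<\sigma<1$ and $0<u<u'<\sigma a$ with
$(\sqrt u+\sqrt\sigma)^2>D$. For positive integers $\rho$ and $k$, put
\[
U=[0,\rho]^d,\quad V=\rho^d,\quad w=\frac uV,\quad\gamma=\frac{u'-u}{2V},\quad
L=\Big\lfloor\frac{\sigma k}V\Big\rfloor,
\]
and $\beta=1-(1-1/k)^L$. We take $\rho$ large, and then $k$ large, so that $L\ge2$ and the
following hold.

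\begin{itemize}
\item[(a)] The right side of \eqref{edgeineq} exceeds $D/V$.
\item[(b)] $a\beta V>u'$ and $\sigma(1+1/\rho)<1$.
\item[(c)] For every $\delta$-separated $\Lambda$, the system $\cE(\Lambda)$ has Bessel
bound $V/\sigma$ in $L^2(U)$.
\end{itemize}

To see that this is possible, let $k\to\infty$ and then $\rho\to\infty$. Each of $bV$,
$\beta V$ and $LV/k$ tends to $\sigma$. So $V$ times the right side of \eqref{edgeineq}
tends to $u+\sigma+2\sqrt{u\sigma}>D$. This gives (a) and (b).

For (c), fix $\varphi\ge0$ with $\int\varphi=1$ and $\widehat\varphi(\xi)=0$ for
$|\xi|\ge\delta$. Let $\psi$ be the convolution of $\varphi$ with the indicator of
$[-\sqrt\rho,\rho+\sqrt\rho]^d$. Then $\inf_U\psi\to1$ as $\rho\to\infty$, and for finite
sums over a $\delta$-separated set,
\[
\int\Big|\sum c_\lambda e_\lambda\Big|^2\psi\,dx=(\rho+2\sqrt\rho)^d\sum|c_\lambda|^2 .
\]
This gives (c) for large $\rho$.

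\smallskip

We now define the set. Let $h$ be a large multiple of $k$, and put
\begin{align*}
E_l(i)&=\{x\in U:\ h^lx_1\in[i/k,(i+1)/k)+\Z\},\\
\Omega'&=\bigcup_{l=1}^L
\{x\in[0,\rho+1]\times[0,\rho]^{d-1}:\ h^lx_1\in[-2/h,1/k]+\Z\}.
\end{align*}
For each $l$, the sets $E_l(i)$ partition $U$ into $k$ parts of equal measure. By (b), we
have $|\Omega'|\le\sigma(1+2k/h)(1+1/\rho)<1$ for large $h$. Adding a disjoint box to
$\Omega'$, we obtain a finite union of boxes $\Omega$ of measure one.

Given $t$, choose $\xi\in[0,1)$ with $\xi\equiv-\sum_{m=1}^Lt_m/(kh^m)\pmod1$. Since $k$
divides $h$,
\[
h^l\xi+\frac{t_l}k\equiv-\sum_{m>l}\frac{t_m}{kh^{m-l}}\pmod 1,
\]
and the right side lies in $[-2/h,0]$. Consequently,
\begin{equation}\label{contain}
\Omega(t)+(\xi,0,\dots,0)\subset\Omega .
\end{equation}

Let $\cE(\Lambda)$ be a frame for $L^2(\Omega)$ with bounds $A,B$ and $D^-(\Lambda)\le D$.
By \eqref{contain}, it is a frame for every $L^2(\Omega(t))$ with the same bounds. In
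particular,
\[
\int_{\Omega(t)}\Big|\sum c_\lambda e_\lambda\Big|^2dx\le B\sum|c_\lambda|^2
\]
for finite sums. Each point of $U$ lies in $\Omega(t)$ for a proportion $\beta$ of the $t$.
Averaging over $t$ shows that $\cE(\Lambda)$ is Bessel in $L^2(U)$, and that its frame
operator there satisfies $\|S\|\le B/\beta$.

If $A/B>a$, then $A/\|S\|>a\beta>u'/V$ by (b). If $\Lambda$ is $\delta$-separated and
$A>a$, then $A/\|S\|>\sigma a/V>u'/V$ by (c). Since $u'/V=w+2\gamma$, in either case
Lemma \ref{edge} and (a) give $D^-(\Lambda)>D$, a contradiction.
\end{proof}

\begin{Rem}
We do not know whether separation can be dropped from Theorem \ref{th3}(ii); part (i) does
not require it. Nor do we know whether the upper bound in Theorem \ref{th2} can be replaced
by $(1+\theta)(\sqrt D+\sqrt{|\Omega|})^2$. Its order in $D$ is correct, since the proof of
Theorem \ref{th1}(i) shows that $B\ge D^+(\Lambda)$ for every Fourier frame.
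\end{Rem}

\section{Some applications}

\noindent{\it (I) Frames of translates and sampling}

\smallskip

Let $|\Omega|<\infty$, and let $PW_\Omega$ be the space of $L^2$ functions whose Fourier
transforms vanish off $\Omega$. For non-zero $\phi_1,\dots,\phi_q\in PW_\Omega$, the
Fourier transform carries $\bigcup_j\{\phi_j(\cdot-\lambda):\lambda\in\Lambda_j\}$ to
$\bigcup_j\cE(\widehat{\phi_j},-\Lambda_j)$. Theorem \ref{th1} with
$g_j=\widehat{\phi_j}$ therefore describes the densities of frames of translates for
$PW_\Omega$.

Equivalently, suppose that a signal in $PW_\Omega$ passes through $q$ bounded filters $g_j$
with $\max_j|g_j|$ bounded away from zero, and that the $j$th output is sampled at rate
$D_j>0$. Sampling sets which allow stable recovery exist if each non-empty group of channels
has a total rate exceeding the measure of the part of $\Omega$ seen by no other channel.
They do not exist if some group has a smaller total rate than that measure.

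\medskip

\noindent{\it (II) Frames of absolutely continuous measures}

\smallskip

Let $d\mu=\varphi\,dx$, where $\Omega=\{\varphi>0\}$ has finite measure. As observed in
\cite{GL}, multiplication by $\sqrt\varphi$ is a unitary map from $L^2(\mu)$ onto
$L^2(\Omega)$ which replaces each window $g_j$ by $g_j\sqrt\varphi$. It does not change the
sets $\Omega_I$. Hence Theorem \ref{th1} holds for $L^2(\mu)$, with the same inequalities
\eqref{hall}, once \eqref{window} is replaced by
\[
m\le\sqrt\varphi\,\max_{j\in J}|g_j|\le M\quad\text{a.e. on }\Omega .
\]

\end{document}
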